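\documentclass[a4paper]{article}
\usepackage{fullpage,amsthm,amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\suf}{\text{suf}}
\newcommand{\Oh}{\mathcal{O}}

\title{Bipartite Chain Graphs from Strings with Four Runs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The readability of a bipartite graph measures how long strings must be for their suffix--prefix overlaps to represent the graph. Chikhi et al.\ ({\em Theoretical Computer Science}, 2020) proved that the bipartite chain graph $C_{n,n}$ has readability $\Oh(\sqrt n)$ over a three-letter alphabet. Their labels are built recursively and counted with Euler's totient function. We prove this theorem in a few lines, without recursion or number theory: the binary strings $0^b1^a0^k1^{a+1}$, where $1\le a,b\le k=\lceil\sqrt n\,\rceil$, can serve as the labels.

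We also give a short direct proof of their $\Omega(\log n)$ lower bound. By a separate argument, we improve that bound to $\Omega(n^{1/3})$.
\end{abstract}

\section{Introduction}

This note concerns the {\em readability} of bipartite graphs, a parameter due to Chikhi, Medvedev, Milani\v{c}, and Raskhodnikova~\cite{CMMR16}. A string $x$ {\em overlaps} a string $y$ if some non-empty suffix of $x$ is a prefix of $y$. Let $G=(V_s,V_p,E)$ be a bipartite graph. An assignment $\ell$ of strings to its vertices is an {\em overlap labeling} if $E$ consists of exactly those pairs $(u,v)\in V_s\times V_p$ for which $\ell(u)$ overlaps $\ell(v)$. The {\em length} of $\ell$ is the length of its longest string. The readability $r(G)$ is the least length of an overlap labeling of $G$, over any alphabet.

The parameter comes from genome assembly, where one works with the overlap graph of many short reads. A construction of Braga and Meidanis~\cite{BM02} shows that $r(G)$ is always finite. It can be linear in the number of vertices~\cite{CMMR16}, so one would like to know which graphs admit short labels.

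Chikhi, Jovi\v{c}i\'c, Kratsch, Medvedev, Milani\v{c}, Raskhodnikova, and Varma~\cite{CJK20} took up this question for several graph families. Their first theorem bounds the readability of bipartite chain graphs by $\Oh(\sqrt n)$. They complement it with an $\Omega(\log n)$ lower bound and ask for the true order of growth. To our knowledge, no other proof or improvement of either bound has appeared. We give simpler proofs of both bounds, and then narrow the gap between them. The results of~\cite{CJK20} on grids and on readability~$2$ are not treated here.

\subsection{Our Results and Structure of the Paper}

Section~\ref{sec:prelim} fixes notation. All proofs are self-contained.

\paragraph{Short proofs of the known bounds (Section~\ref{sec:bounds}).}
In a {\em bipartite chain graph}, the neighborhoods of the vertices in each part are nested. Every connected graph of this kind with at least one edge arises by duplicating vertices in one of the graphs $C_{n,n}$. Here $C_{n,n}$ has parts $\{s_1,\dots,s_n\}$ and $\{p_1,\dots,p_n\}$, and $s_i$ is adjacent to $p_j$ exactly when $i\le j$. Duplicates can share a label, so only $C_{n,n}$ needs to be considered.

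\begin{theorem}\label{thm:upper}
For every $n\ge1$, the graph $C_{n,n}$ has an overlap labeling of length at most $4\lceil\sqrt n\,\rceil+1$ over the alphabet $\{0,1\}$.
\end{theorem}

This implies \cite[Theorem~1]{CJK20}, which asserts length $\Oh(\sqrt n)$ over an alphabet of size~$3$. As in that paper, the labeling can be computed efficiently; here it is given by a formula. The construction in~\cite{CJK20} has a smaller leading constant, $\pi/\sqrt3$ in place of $4$, and uses one more letter.

\begin{theorem}\label{thm:log}
For every $n\ge1$, we have $r(C_{n,n})\ge\log_2(n+1)$.
\end{theorem}

This implies \cite[Theorem~2]{CJK20}, whose proof gives the bound $\log_2(n+3)-1$.

\paragraph{A polynomial lower bound (Section~\ref{sec:poly}).}
The next theorem shows that no alphabet permits labels of polylogarithmic length. It is not used in the proofs of the first two.

\begin{theorem}\label{thm:poly}
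For every $n\ge1$, we have $r(C_{n,n})>(n/2)^{1/3}$.
\end{theorem}

\subsection{Technical Overview}

For the upper bound we follow~\cite{CJK20} in giving $s_i$ and $p_i$ the same label. The task is then to list $n$ strings so that each overlaps itself and all later ones, but no earlier one. In~\cite{CJK20}, such a list is grown by repeatedly inserting the concatenation of two neighbors between them. A case analysis shows that insertions create no unwanted overlaps. Two inductions on coprime pairs then express the size of the list as a sum of values of Euler's totient function, and the known asymptotics of that sum finish the proof.

We instead regard an index as a two-digit number in base $k=\lceil\sqrt n\,\rceil$ and write the digits as lengths of runs. Each label has four runs, and an overlap must consist of two runs or of four. An overlap with two runs tests for strict inequality of the first digits. An overlap with four runs tests that the first digits are equal and compares the second digits. Together these tests give the lexicographic order, and there are $k^2$ labels by definition.

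The proof of Theorem~\ref{thm:log} uses the degree-doubling idea of~\cite{CJK20}. There it is applied to the HUB decompositions of~\cite{CMMR16}, and a theorem from~\cite{CMMR16} transfers the result to readability. Applied directly to the labels, the idea takes one paragraph.

For Theorem~\ref{thm:poly}, we use the fact that two occurrences of a shortest overlap in a string cannot share a position. We partition the indices repeatedly, lengthening in turn a prefix and a suffix common to the labels in each class. The new lengths are spaced apart, and the resulting bounds on the class sizes form a telescoping sum. A simpler constraint on the lengths of shortest overlaps appears in~\cite{CMMR16} as the $P_4$-rule.

\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$. The length of a string $x$ is $|x|$, and $\suf_t(x)$ is its suffix of length $t$. The empty string is $\varepsilon$, and $c^t$ is the letter $c$ repeated $t$ times. A {\em run} is a maximal block of equal letters. An {\em overlap} from $x$ to $y$ is a non-empty string that is both a suffix of $x$ and a prefix of $y$.

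The following notation is needed only for the lower bounds. Given an overlap labeling $\ell$ of $C_{n,n}$, put $x_i=\ell(s_i)$ and $y_j=\ell(p_j)$. For $i\le j$, let $z_{ij}$ be the shortest overlap from $x_i$ to $y_j$. Reverse every label and exchange the labels of $s_i$ and $p_{n+1-i}$ for all $i$. The result is again an overlap labeling of $C_{n,n}$, of the same length, with the roles of prefixes and suffixes exchanged. This is the operation meant by the words ``by symmetry''.

\section{Readability of bipartite chain graphs}\label{sec:bounds}

We prove Theorem~\ref{thm:upper} in Section~\ref{sec:upper} and Theorem~\ref{thm:log} in Section~\ref{sec:lower}.

\subsection{Upper bound}\label{sec:upper}

Let $k=\lceil\sqrt n\,\rceil$. For $a,b\in[k]$, define
\[
w(a,b)=0^b\,1^a\,0^k\,1^{a+1}.
\]

\begin{lemma}\label{lem:runs}
The string $w(a,b)$ overlaps $w(a',b')$ if and only if either $a<a'$, or $a=a'$ and $b\ge b'$.
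\end{lemma}

\begin{proof}
Any overlap begins with $0$ and ends with $1$. The candidates are as follows.
\[
\begin{array}{l|l|l}
 & \text{two runs} & \text{four runs}\\ \hline
\text{suffixes of $w(a,b)$ beginning with $0$} & 0^c\,1^{a+1},\ \ c\in[k] & 0^c\,1^a\,0^k\,1^{a+1},\ \ c\in[b]\\
\text{prefixes of $w(a',b')$ ending with $1$} & 0^{b'}1^d,\ \ d\in[a'] & 0^{b'}1^{a'}0^k\,1^d,\ \ d\in[a'+1]
\end{array}
\]
A match requires $c=b'$ and $d=a+1$. Since $b'\le k$, there is a match with two runs exactly when $a+1\le a'$. There is a match with four runs exactly when $a=a'$ and $b'\le b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
List the $k^2\ge n$ strings $w(a,b)$ by increasing $a$, breaking ties by decreasing $b$. By Lemma~\ref{lem:runs}, the $i$th string overlaps the $j$th if and only if $i\le j$. For each $i\in[n]$, assign the $i$th string to both $s_i$ and $p_i$. Every label has length at most $4k+1$.
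\end{proof}

For example, the labels of $C_{4,4}$ are $0010011$, $010011$, $001100111$, $01100111$, in this order.

\subsection{Lower bound}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Take an overlap labeling of length $r$, and give the edge $(s_i,p_j)$ weight $|z_{ij}|\in[r]$. Let $d_t$ be the maximum number of edges of weight greater than $t$ at any one vertex. Then $d_0=n$ and $d_r=0$. We claim that no vertex meets more than $d_t+1$ edges of weight exactly $t$. By symmetry, consider a vertex $s_i$ that meets such an edge, and let $f$ and $m$ be the least and greatest $j$ with $|z_{ij}|=t$. The strings $y_f$ and $y_m$ share their first $t$ letters. For $f<h\le m$, the string $x_h$ overlaps $y_m$ but not $y_f$, so $|z_{hm}|>t$. Counting these edges at $p_m$ gives $m-f\le d_t$, which proves the claim. Hence $d_{t-1}+1\le2(d_t+1)$ for all $t\in[r]$, and so $n+1\le2^r$.
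\end{proof}

\section{A polynomial lower bound}\label{sec:poly}

We now prove Theorem~\ref{thm:poly}. Throughout, we consider overlap labelings of $C_{n,n}$ of length $r$. A {\em border} of a string $u$ is an overlap from $u$ to itself that is shorter than $u$. A string without a border, such as $\varepsilon$, is {\em unbordered}. Both parts of the next fact are standard in combinatorics on words.

\begin{fact}\label{fact:unbordered}
Every $z_{ij}$ is unbordered. If $u$ is unbordered, then distinct occurrences of $u$ in a string start at least $\max\{1,|u|\}$ positions apart.
\end{fact}

\begin{proof}
A border of $z_{ij}$ would be a shorter overlap from $x_i$ to $y_j$. If two occurrences of $u$ start fewer than $|u|$ positions apart, then their common part is a border of $u$.
\end{proof}

\begin{definition}
Let $I\subseteq[n]$, and let $u$ and $v$ be unbordered strings of length at most $r$, not both empty. The triple $(I,u,v)$ is a {\em frame} if
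\begin{itemize}
\item for every $j\in I$, the label $y_j$ begins with $u$ and the label $x_j$ ends with $v$, and
\item $u$ is a prefix of $v$, or $v$ is a suffix of $u$.
\end{itemize}
Its {\em type} is $(a,b)$, where $a=\max\{1,\min\{|u|,|v|\}\}$ and $b=\max\{|u|,|v|\}$. Thus $1\le a\le b\le r$.
\end{definition}

\begin{lemma}\label{lem:frame}
Every frame $(I,u,v)$ of type $(a,b)$ satisfies $|I|\le r^3/(ab^2)$.
\end{lemma}

\begin{proof}
We use downward induction on $b$, for all labelings at once. Assume the bound for all frames with a larger value of $b$; when $b=r$ there are none. We may suppose that $I\ne\emptyset$ and, by symmetry, that $u$ is a prefix of $v$. Then $a=\max\{1,|u|\}$ and $b=|v|$. Put $f=\min I$ and $m=\max I$.

Let $j\in I\setminus\{m\}$. Both $z_{fj}$ and $v$ are suffixes of $x_f$. If $|z_{fj}|\le|v|$, then $z_{fj}$ is a suffix of $v$ and hence of $x_m$. Then $x_m$ overlaps $y_j$, which is impossible because $m>j$. So $z_{fj}$ is longer than $v$ and ends with $v$. It also begins with $u$, since it is a prefix of $y_j$ longer than $u$.

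Let $b_1<\dots<b_q\le r$ be the distinct values of $|z_{fj}|$ for $j\in I\setminus\{m\}$, where possibly $q=0$, and put $b_0=b<b_1$. The suffixes of $x_f$ of lengths $b_0,\dots,b_q$ all begin with $u$. By Fact~\ref{fact:unbordered}, $b_t-b_{t-1}\ge a$ for every $t\in[q]$, and therefore
\[
\frac1{b_t^2}\le\frac1{b_{t-1}b_t}\le\frac1a\left(\frac1{b_{t-1}}-\frac1{b_t}\right).
\]
For $t\in[q]$, let $I_t=\{j\in I\setminus\{m\}: |z_{fj}|=b_t\}$. For each $j\in I_t$, we have $z_{fj}=\suf_{b_t}(x_f)$. This string is unbordered, is a prefix of $y_j$, and ends with $v$. Hence $(I_t,\suf_{b_t}(x_f),v)$ is a frame of type $(b,b_t)$. By the induction hypothesis,
\[
|I|\le1+\sum_{t=1}^q\frac{r^3}{b\,b_t^2}
\le1+\frac{r^3}{ab}\left(\frac1b-\frac1r\right)
\le\frac{r^3}{ab^2},
\]
where the last step uses $ab\le r^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Take $r=r(C_{n,n})$. The sets $J_t=\{j\in[n]:|z_{1j}|=t\}$, for $t\in[r]$, cover $[n]$. If $J_t\ne\emptyset$, then $(J_t,\suf_t(x_1),\varepsilon)$ is a frame of type $(1,t)$. Lemma~\ref{lem:frame} now gives $n\le\sum_{t=1}^r r^3/t^2<2r^3$.
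\end{proof}

\section{Conclusion}

The $\Oh(\sqrt n)$ bound for bipartite chain graphs follows from a direct comparison of strings with four runs. Combining it with Theorem~\ref{thm:poly}, we have
\[
(n/2)^{1/3}<r(C_{n,n})\le4\lceil\sqrt n\,\rceil+1 .
\]
The question raised in~\cite{CJK20} of determining the order of growth remains open. In particular, we do not know whether $r(C_{n,n})=\Theta(\sqrt n)$.

\end{document}
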